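\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\def\dd{\hbox{-}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Mim}{\mathcal{M}}
\newcommand{\hw}{\hat w}

\title{Star cutsets, flows and perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a maximum weight independent set in a perfect graph with no induced prism and no hole of length four can be found by a combinatorial algorithm in time $\Oh(nm\log n)$, and in time $\Oh(nm)$ in the unweighted case. Abrishami, Chudnovsky, Dibek and Vu\v{s}kovi\'c obtained the bound $n^{f(\delta)}$, where $\delta$ is the maximum degree. For fixed $\delta$ we go further, and reduce the problem in nearly linear time to minimum cut problems of linear total size. This gives running time $n^{1+o(1)}$ for polynomially bounded integer weights. Both results come from deleting edges along star cutsets until the graph becomes bipartite.
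\end{abstract}

\section{Introduction}\label{sec:intro}

We consider only finite graphs without loops or parallel edges. A graph is \emph{perfect} if chromatic number and clique number agree in each of its induced subgraphs. A \emph{hole} is an induced cycle with at least four vertices; a perfect graph has no hole of odd length. A \emph{prism} is formed by two disjoint triangles joined by three disjoint paths, with no further edges. A graph is \emph{($C_4$, prism)-free} if it has no hole of length four and no induced prism.

\textsc{Maximum Weight Independent Set} (MWIS) asks for a heaviest set of pairwise non-adjacent vertices in a graph with non-negative vertex weights. Gr\"otschel, Lov\'asz and Schrijver \cite{GLS} solved it in polynomial time in perfect graphs by the ellipsoid method. Recently, Ahmadi, Kothari and Tang \cite{AKT} gave a polynomial-time algorithm for the unweighted problem in all perfect graphs that is based on counting walks, and that can be viewed as a multiplicative weights method for a semidefinite program. Algorithms that work by decomposing the graph are available for some subclasses. One example is the $\Oh(n^5)$ algorithm of Chudnovsky, Trotignon, Trunck and Vu\v{s}kovi\'c \cite{CTTV} for perfect graphs with no balanced skew-partition. The result closest to ours is due to Abrishami, Chudnovsky, Dibek and Vu\v{s}kovi\'c.

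\begin{theorem}[{\cite[Theorem 1.6]{ACDV}}]\label{thm:old}
For some function $f$, a combinatorial algorithm solves MWIS in time $n^{f(\delta)}$ in ($C_4$, prism)-free perfect graphs with $n$ vertices and maximum degree $\delta$.
\end{theorem}

Their algorithm nests many submodular function minimizations, and the exponent given by their proof exceeds $5\delta^{\delta+3}$. In Section~\ref{sec:algorithm}, we remove the dependence on the degree.

\begin{theorem}\label{thm:main}
There is a combinatorial algorithm that solves MWIS in time $\Oh(nm\log n)$ in every ($C_4$, prism)-free perfect graph with $n$ vertices and $m\geq 1$ edges. It only adds, subtracts and compares weights. If all weights are $0$ or $1$, the running time is $\Oh(nm)$.
\end{theorem}

The algorithm consists of graph searches and augmentations along paths. Its running time equals the bound of Sleator and Tarjan \cite{ST} for a single maximum flow, and is within a logarithmic factor of the bound of Orlin \cite{Orlin}.

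In Section~\ref{sec:bounded}, we determine the best exponent when the degree is bounded. The notation $\Oh_\delta$ hides factors that depend only on $\delta$; ours are doubly exponential.

\begin{theorem}\label{thm:bounded}
Let $G$ be a ($C_4$, prism)-free perfect graph with $n$ vertices and maximum degree $\delta$. There is a combinatorial algorithm that solves MWIS in $G$ in time $\Oh_\delta(n\log^{\Oh(1)} n)$, plus the time needed to find minimum cuts in networks of total size $\Oh_\delta(n)$. Consequently, for fixed $\delta$ and integer weights at most $M$, where $M\geq 2$, MWIS can be solved deterministically in time $n^{1+o(1)}\log M$.
\end{theorem}

The last assertion uses the flow algorithm of \cite{BCK}, which is not combinatorial, but any minimum cut algorithm can be substituted. The flow computations cannot be avoided: already for $\delta=3$, the problem is as hard as MWIS in arbitrary bipartite graphs (Lemma~\ref{lem:converse}).

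We now describe our two tools. The first is the \emph{star reduction}. If a set $A$ attaches to the rest of the graph only through a vertex $v$ and neighbors of $v$, then the edges between $v$ and $A$ can be deleted at the price of lowering the weight of $v$. The graph is not split and nothing is duplicated. In Section~\ref{sec:bipartite}, we show that what survives these reductions is bipartite.

\begin{theorem}\label{thm:bipartite}
Let $G$ be a ($C_4$, prism)-free perfect graph with no clique cutset, and let $K$ be a maximal clique of $G$. For $v\notin K$, let $B_v$ be the component of $G\setminus N[v]$ that meets $K$. Then the edges $uv$ of $G\setminus K$ with $u\in N(B_v)$ and $v\in N(B_u)$ form a bipartite graph.
\end{theorem}

Each new weight is determined by two instances of MWIS inside this bipartite graph, and these instances involve the weights computed before it. The second tool deals with all the instances at once. We show that their components form two laminar families, and that within each family all sets have their neighbors on the same side of the bipartition. Each family can then be handled by one run of an augmenting path algorithm.

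Much of the framework is taken from \cite{ACDV}. The sets $B_v$ and the ordering in Section~\ref{sec:separations} are a rooted version of the canonical star separations of that paper, and the idea of coloring the centers to obtain laminar families, used in Section~\ref{sec:bounded}, is also from there. The absence of prisms enters only through the theorem of \cite{ACDV} on paws (Theorem~\ref{thm:paw}), which builds on \cite{CCV}. The star reduction extends Tarjan's rule for reweighting a clique cutset \cite{Tarjan}. Keeping distance labels from one flow problem to the next is an idea of Gallo, Grigoriadis and Tarjan \cite{GGT}.

Our results have limits. We use $C_4$-freeness throughout, so we do not cover all the ``paw-friendly'' graphs of \cite{ACDV}. We do not know whether almost-linear time is possible without a degree bound, or whether the bound of Theorem~\ref{thm:main} holds when prisms are allowed.

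Section~\ref{sec:reductions} introduces star reductions, and Section~\ref{sec:separations} the separations to which we apply them. Sections~\ref{sec:bipartite} and~\ref{sec:pieces} contain the structural results, and Sections~\ref{sec:algorithm} and~\ref{sec:bounded} the two algorithms.

\paragraph{Definitions and notation.}
For $X\subseteq V(G)$, we write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$. Neighborhoods and adjacency refer to $G$ unless another graph is named. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. Paths in undirected graphs are induced. The \emph{length} of a path $P$ is its number of edges, and $P^*$ is its set of internal vertices. We identify paths and components with their vertex sets. A \emph{clique cutset} is a clique, possibly empty, whose deletion leaves a disconnected graph. The maximum weight of an independent set of $G$ is $\alpha_w(G)$. An independent set is \emph{optimal} if it has this weight and contains no vertex of weight zero.

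\section{Star reductions}\label{sec:reductions}

Let $G$ be a graph with weights $w\geq 0$, let $v\in V(G)$, and let $A\subseteq V(G)\setminus\{v\}$ satisfy $N(A)\subseteq N[v]$. The \emph{star reduction at $(v,A)$} deletes all edges between $v$ and $A$, and gives $v$ the weight
\[
w'(v)=\max\bigl\{0,\ w(v)+\alpha_w(G[A\setminus N(v)])-\alpha_w(G[A])\bigr\}.
\]
The other weights do not change. Call the result $(G',w')$, and note that $w'\leq w$.

\begin{lemma}\label{lem:reduction}
We have $\alpha_{w'}(G')=\alpha_w(G)$. Moreover, let $I'$ be optimal in $(G',w')$ and let $J$ be optimal in $G[A\setminus N(v)]$. Put $I=(I'\setminus A)\cup J$ if $v\in I'$, and $I=I'$ otherwise. Then $I$ is optimal in $(G,w)$.
\end{lemma}

\begin{proof}
The two graphs have the same independent sets avoiding $v$, with the same weights. In both graphs $v$ is complete to $N(A)\setminus\{v\}$, so an independent set containing $v$ has no other vertex in $N(A)$.

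If $v\in I'$, it follows that $I$ is independent in $G$. Since $w'(v)>0$,
\[
w(I)=w'(I')-w(I'\cap A)+\alpha_w(G[A])\geq w'(I').
\]
Conversely, let $S$ be an independent set of $G$ containing $v$. Then $w(S\cap A)\leq\alpha_w(G[A\setminus N(v)])$. Replacing $S\cap A$ by an optimal set of $G[A]$ therefore gives an independent set of $G'$ of $w'$-weight at least $w(S)$. Both assertions follow.
\end{proof}

We refer to the passage from $I'$ to $I$ as \emph{undoing} the reduction.

A \emph{clique decomposition} of $G$ is a partition of $V(G)$ into non-empty sets $X_1,\dots,X_q$, together with cliques $K_i\subseteq X_{i+1}\cup\dots\cup X_q$, such that for every $i$ the graph $G[X_i\cup K_i]$ has no clique cutset and $N(X_i)\cap(X_{i+1}\cup\dots\cup X_q)\subseteq K_i$.

\begin{lemma}[\cite{Tarjan,CD}]\label{lem:atoms}
A clique decomposition of a connected graph with at least two vertices can be found in time $\Oh(nm)$, and in time $\Oh_\delta(n\log^{\Oh(1)}n)$ if the maximum degree is $\delta$.
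\end{lemma}

For the second bound, \cite{CD} computes the maximal induced subgraphs with no clique cutset. These pairwise meet in cliques and have an ordering with the running intersection property \cite{Leimer}. Such an ordering can be found in linear time \cite{TY}, and its reverse gives the sets $X_i\cup K_i$.

\section{Star separations rooted at a clique}\label{sec:separations}

\noindent\textbf{Common assumptions for Sections~\ref{sec:separations}--\ref{sec:pieces}:}
{\em $G$ is a ($C_4$, prism)-free perfect graph with no clique cutset, $K$ is a maximal clique of $G$, and $V^-=V(G)\setminus K$.}

\medskip

For $v\in V^-$, the set $K\setminus N(v)$ is a non-empty clique, so exactly one component $B_v$ of $G\setminus N[v]$ meets $K$. Let $C_v=N(B_v)$. Then $C_v\subseteq N(v)$ and $K\subseteq B_v\cup C_v$. (Unlike \cite{ACDV}, we do not put $v$ in $C_v$.)

Fix a linear order $<$ on $V(G)$ in which $K$ comes first, followed by the vertices $v\in V^-$ in non-decreasing order of $|B_v|$. For $v\in V^-$, let
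\[
A_v=\{u\notin B_v\cup C_v: u>v\},\qquad T_v=\{u\notin B_v\cup C_v: u\leq v\}.
\]
For $v\in K$, let $A_v=V^-$. In both cases $A_v\subseteq V^-$, and every vertex of $A_v$ comes after $v$.

\begin{lemma}\label{lem:order}
Let $v\in V(G)$. Then:
\begin{enumerate}[(i)]
\itemsep0em
\item if $v\in V^-$, then $T_v$ is a clique that contains $v$ and is complete to $C_v$;
\item $N(A_v)\subseteq N[v]$;
\item if $u\in A_v$, then $A_u\subseteq A_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is clear for $v\in K$, so let $v\in V^-$. Let $u\notin B_v\cup C_v$. Then $u\in V^-$, and $B_v$ is a connected subset of $G\setminus N[u]$ that meets $K$. Hence $B_v\subseteq B_u$, and so $B_v\cup C_v\subseteq B_u\cup C_u$. This gives (iii).

If $u\in T_v$, then $|B_u|\leq|B_v|$, so $B_u=B_v$ and $u$ is complete to $C_v$. Suppose that two vertices of $T_v$ are non-adjacent. Since $G$ is $C_4$-free, $C_v$ is then a clique. But $C_v$ separates $v$ from $B_v$, a contradiction. This proves (i), and (ii) follows because $N(A_v)\subseteq T_v\cup C_v$.
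\end{proof}

For $W\subseteq V^-$, let $G_W$ be obtained from $G$ by deleting, for every $v\in W$, the edges between $v$ and $A_v$. The \emph{reduced graph} is $H=G_{V^-}\setminus K$. Thus an edge $uv$ of $G\setminus K$ belongs to $H$ exactly when $u\notin A_v$ and $v\notin A_u$. Observe that $G_W[W]=H[W]$.

\begin{lemma}\label{lem:H}
Let $v\in V^-$. Then:
\begin{enumerate}[(i)]
\itemsep0em
\item an edge $uv$ of $G\setminus K$ belongs to $H$ if and only if $u\in C_v$ and $v\in C_u$;
\item $N_H(A_v)\subseteq N_H(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $uv\in E(H)$. Then $u\notin A_v\cup B_v$. If $u\in T_v$, then $u<v$ and $B_u=B_v$, so $v\in A_u$, which is false. Hence $u\in C_v$, and likewise $v\in C_u$. The converse is immediate.

For (ii), let $x\in N_H(A_v)$. Then $x\neq v$, so $x\in N(v)\setminus A_v$ by Lemma~\ref{lem:order}. If $v\in A_x$, then $A_v\subseteq A_x$, and $H$ has no edge between $x$ and $A_v$. So $v\notin A_x$, and $vx\in E(H)$.
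\end{proof}

\section{The reduced graph is bipartite}\label{sec:bipartite}

We first show that deleting edges in a suitable order creates no odd hole. For $v\in V^-$ and $x\in C_v$, an \emph{escape path for $(v,x)$} is a shortest path from $x$ to $K\cap B_v$ in $G[B_v\cup\{x\}]$.

\begin{lemma}\label{lem:escape}
Let $W\subseteq V^-$, and let $v\in V^-$ satisfy $v\notin A_u$ for all $u\in W$. Then, for every $x\in C_v$, every escape path for $(v,x)$ is a path of $G_W$.
\end{lemma}

\begin{proof}
Let the escape path be $p_0\dd\cdots\dd p_\ell$ with $p_0=x$. Then $v\dd p_0\dd\cdots\dd p_\ell$ is a path of $G$. Suppose that the edge $p_ip_{i+1}$ is missing from $G_W$.

Assume first that $p_i\in W$ and $p_{i+1}\in A_{p_i}$. Then $p_{i+1}\notin K$, so $i+2\leq\ell$. The path $p_{i+2}\dd\cdots\dd p_\ell$ avoids $N[p_i]$ and meets $K$, so $p_{i+1}\in C_{p_i}$, a contradiction.

Hence $u=p_{i+1}$ is in $W$ and $p_i\in A_u$. None of $p_{i-1},\dots,p_0,v$ is in $N[u]$, so they all lie in $A_u$ by Lemma~\ref{lem:order}(ii). This contradicts $v\notin A_u$.
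\end{proof}

A set $W\subseteq V^-$ is \emph{closed} if $A_v\subseteq W$ for all $v\in W$. The \emph{closure} of $Y\subseteq V^-$ is $W=Y\cup\bigcup_{y\in Y}A_y$. By Lemma~\ref{lem:order}(iii), for every $u\in W$ there is $y\in Y$ with $A_u\subseteq A_y$. In particular, the closure is closed.

\begin{lemma}\label{lem:odd}
If $W$ is closed, then $G_W$ has no odd hole.
\end{lemma}

\begin{proof}
We use induction on $|W|$; the case $W=\emptyset$ holds because $G$ is perfect. Let $v$ be the first vertex of $W$. Then $W'=W\setminus\{v\}$ is closed, so $G'=G_{W'}$ has no odd hole. The vertices of $T_v$ precede all of $W'$, so they keep all their edges in $G'$.

Suppose that $F$ is an odd hole of $G_W$. Since $F$ is not a hole of $G'$, it contains $v$ and a vertex of $A_v$. Let $x,x'$ be the neighbors of $v$ on $F$. They are not in $A_v$, so they lie in $T_v\cup C_v$. They are non-adjacent in $G'$, so Lemma~\ref{lem:order}(i) gives $x,x'\in C_v$. In $G_W$, the vertex $v$ is complete to $N(A_v)\setminus\{v\}$ and anticomplete to the path $F\setminus\{x,v,x'\}$. This path meets $A_v$, and is therefore contained in $A_v$.

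By Lemma~\ref{lem:escape}, escape paths for $(v,x)$ and $(v,x')$ are paths of $G'$, and their ends in $K$ are equal or adjacent in $G'$. So $G'$ has a path $P$ from $x$ to $x'$ with $P^*\subseteq B_v$. Together with $v$ it forms a hole of $G'$, so its length is even. Since $A_v$ is anticomplete to $B_v$, the paths $P$ and $F\setminus\{v\}$ form an odd hole of $G'$, a contradiction.
\end{proof}

To exclude triangles we use the following result, which we state in a slightly weaker form than the original.

\begin{theorem}[{\cite[Theorem 5.6]{ACDV}}]\label{thm:paw}
Let $\Delta$ be a triangle in a ($C_4$, prism)-free perfect graph $G$, and let $z\notin\Delta$ have exactly one neighbor in $\Delta$. Then there is $u\in\Delta$ such that no component $D$ of $G\setminus N[u]$ satisfies $(\Delta\cup\{z\})\setminus\{u\}\subseteq N[D]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
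By Lemma~\ref{lem:H}(i), the graph in question is $H$. It has no odd hole by Lemma~\ref{lem:odd}, so it suffices to show that it has no triangle. Suppose that $\Delta=\{a,b,c\}$ is a triangle of $H$. Then $\Delta\setminus\{u\}\subseteq C_u$ for every $u\in\Delta$.

If $K\subseteq N[\Delta]$, let $X=K$. Otherwise, let $Y$ be the component of $G\setminus N[\Delta]$ that meets $K$, and let $X=N(Y)$; here $Y\subseteq B_u$ for every $u\in\Delta$. In both cases $X\subseteq N(\Delta)$, and $X\subseteq N[B_u]$ for every $u\in\Delta$. By Theorem~\ref{thm:paw}, every vertex of $X$ therefore has at least two neighbors in $\Delta$.

Each $u\in\Delta$ has a non-neighbor $x_u\in X$. In the first case this holds because $K$ is maximal. In the second, $B_u$ contains a vertex of $N(\Delta)$, so $B_u\neq Y$ and $B_u$ meets $N(Y)$.

Now $x_a$ is adjacent to $b$ and $c$, and $x_b$ is adjacent to $a$ and $c$. If $x_a$ and $x_b$ are adjacent, then $x_a\dd b\dd a\dd x_b\dd x_a$ is a hole of length four. So they are not. Hence we are in the second case, and there is a path from $x_a$ to $x_b$ with interior in $Y$. Adding $c$ to this path gives a hole, and so does adding $a$ and $b$. One of these holes is odd, a contradiction.
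\end{proof}

\section{Pieces of the reduced graph}\label{sec:pieces}

Fix a bipartition $(L,R)$ of $H$. A \emph{piece with center $v\in V(G)$} is a component of $H[A_v]$ (a piece of \emph{type~1}) or a component of $H[A_v\setminus N(v)]$ (a piece of \emph{type~2}). We regard the center and the type as given with the piece. The pieces are the graphs in which the algorithm has to solve MWIS.

Let $D$ be a piece with center $v$, and let $x\in N_H(D)$. Then $x\in N(v)$ by Lemma~\ref{lem:order}(ii). Also $v\notin A_x$, since otherwise $D\subseteq A_x$ and $H$ has no edge between $x$ and $D$. We use these two facts in both proofs below.

\begin{lemma}\label{lem:onesided}
Every piece $D$ satisfies $N_H(D)\subseteq L$ or $N_H(D)\subseteq R$.
\end{lemma}

\begin{proof}
Let $v$ be the center of $D$. If $D$ has type~1, then $N_H(D)=\emptyset$ for $v\in K$, and $N_H(D)\subseteq N_H(v)$ for $v\in V^-$ by Lemma~\ref{lem:H}(ii). So let $D$ have type~2, and suppose that $N_H(D)$ contains $x\in L$ and $x'\in R$. Let $P=x\dd d\dd\cdots\dd d'\dd x'$ be a path with interior in $D$ in the graph obtained from $H$ by deleting the edge $xx'$, if it exists. The length of $P$ is odd and at least three.

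Let $W$ be the closure of $V(P)$. We have $v\notin P$, and $v\notin A_p$ for all $p\in P$. So $v$ keeps all its edges in $G_W$. If $xx'\notin E(H)$, then $P$ and $v$ form an odd hole of $G_W$, contrary to Lemma~\ref{lem:odd}. Thus $xx'\in E(H)$.

By Lemma~\ref{lem:H}(i), we have $d,x'\in C_x$. The vertex $v$ is adjacent to $x$ and is not in $A_x$. It is not in $T_x$ either, since it is non-adjacent to $d$. So $v\in C_x$. In the same way, $d',x,v\in C_{x'}$. Let $D^+$ be the component of $G\setminus N[v]$ that contains $D$.
\begin{equation}
\text{\emph{No vertex of $D^+$ lies in $C_x\cap B_{x'}$ or in $C_{x'}\cap B_x$.}}\tag{5.1.1}\label{eq:one}
\end{equation}
\emph{Proof of \eqref{eq:one}:} Such a vertex $z$ would have exactly one neighbor in the triangle $\{x,x',v\}$. The components $B_x$, $B_{x'}$ and $D^+$ would then contradict Theorem~\ref{thm:paw}. This proves \eqref{eq:one}.
\begin{equation}
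\text{\emph{$x,x'\notin A_p$ for all $p\in P$. Moreover, $P^*\setminus\{d'\}\subseteq A_{x'}$ and $P^*\setminus\{d\}\subseteq A_x$.}}\tag{5.1.2}\label{eq:two}
\end{equation}
\emph{Proof of \eqref{eq:two}:} For $p\in\{x,x'\}$, the first assertion holds because $xx'\in E(H)$. For $p\in P^*$, we have $v\notin A_p\cup N[p]$, so $v$ has no neighbor in $A_p$, and the assertion holds again.

By \eqref{eq:one}, $d\notin B_{x'}$. If $d\notin A_{x'}$, then $dx'$ is an edge of $G$ by Lemma~\ref{lem:order}(i). Since $x'\notin A_d$, it is then an edge of $H$, which is impossible as $d,x'\in R$. So $d\in A_{x'}$. Following $P$ from $d$ and applying Lemma~\ref{lem:H}(ii), we get $P^*\setminus\{d'\}\subseteq A_{x'}$. The other inclusion is symmetric. This proves \eqref{eq:two}.
\begin{equation}
\parbox{0.82\textwidth}{\emph{$G_W$ has a path $S$ of odd length from $d$ to a vertex $s$, such that $s$ is the only neighbor of $v$ on $S$, $S\setminus\{d\}\subseteq B_x$, and $S\setminus\{s\}\subseteq A_{x'}$.}}\tag{5.1.3}\label{eq:three}
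\end{equation}
\emph{Proof of \eqref{eq:three}:} Take an escape path for $(x,d)$. It is a path of $G_W$ by \eqref{eq:two} and Lemma~\ref{lem:escape}. It starts in $A_{x'}\setminus N(v)$ and ends in $K$. Let $s$ be its first vertex outside $A_{x'}\setminus N(v)$, and let $S$ be its subpath from $d$ to $s$. Then $S\setminus\{d\}\subseteq B_x$, and in particular $v\notin S$.

Suppose that $s\notin N(v)$. Then $s\in D^+$ and $s\in N(A_{x'})\subseteq T_{x'}\cup C_{x'}$. Since $T_{x'}$ is complete to $x$ and $s\in B_x$, we get $s\in C_{x'}\cap B_x$, contrary to \eqref{eq:one}. So $s\in N(v)$. Now $v\dd x\dd d\dd S\dd s\dd v$ is a hole of $G$, and hence $S$ has odd length. This proves \eqref{eq:three}.

\medskip

By symmetry, $G_W$ has a path $S'$ of odd length from $d'$ to a vertex $s'$, such that $s'$ is the only neighbor of $v$ on $S'$, $S'\setminus\{d'\}\subseteq B_{x'}$, and $S'\setminus\{s'\}\subseteq A_x$. The set $S\setminus\{d\}$ lies in $B_x$, so it is disjoint from and anticomplete to $(P^*\setminus\{d\})\cup(S'\setminus\{s'\})$, which lies in $A_x$. Similarly, $S'\setminus\{d'\}$ is disjoint from and anticomplete to $(P^*\setminus\{d'\})\cup(S\setminus\{s\})$.

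It remains to compare $s$ and $s'$. They are distinct, since $s$ has a neighbor in $A_{x'}$ and $s'\in B_{x'}$. If they are adjacent, then $s\in C_{x'}$ and $s'\in C_x$, and $s\dd x'\dd x\dd s'\dd s$ is a hole of length four in $G$. So they are non-adjacent, and
\[
v\dd s\dd S\dd d\dd P\dd d'\dd S'\dd s'\dd v
\]
is a hole of $G_W$. It consists of three odd paths and two further edges, contrary to Lemma~\ref{lem:odd}.
\end{proof}

Call a piece $D$ a \emph{left piece} if $N_H(D)\subseteq L$, and a \emph{right piece} otherwise. By Lemma~\ref{lem:onesided}, a right piece satisfies $N_H(D)\subseteq R$. The next lemma implies that two pieces on the same side are nested, or else disjoint and anticomplete in $H$.

\begin{lemma}\label{lem:laminar}
Let $D,D'$ be two left pieces or two right pieces. If $D'$ meets $N_H(D)$, then $D\subsetneq D'$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $N_H(D),N_H(D')\subseteq L$. Let $x\in D'\cap N_H(D)$, and suppose that $D\not\subseteq D'$. In $H$, the vertex $x$ has a neighbor $y\in D\cap R$, and $y\in D'$ because $N_H(D')\subseteq L$. Walking from $y$ in $H[D]$ until we first leave $D'$, we reach a vertex $x'\in D\cap N_H(D')$. Hence $H$ has a path $P$ from $x$ to $x'$ with $P^*\subseteq D\cap D'$. Its ends are distinct vertices of $L$, so its length is even and at least two.

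Let $v,v'$ be the centers of $D,D'$. Then $v$ is adjacent to $x\in A_{v'}$, the vertex $v'$ is adjacent to $x'\in A_v$, and neither center lies on $P$.

If $D$ has type~1, then $x\in A_{v'}\setminus A_v$. In this case $v\in V^-$, $v'\neq v$, and $v'\notin A_v$ by Lemma~\ref{lem:order}(iii). The symmetric statements hold if $D'$ has type~1. If both have type~2, then $x\in N(v)\setminus N(v')$. So $v\neq v'$ in all cases. Moreover, $v$ and $v'$ are adjacent. Otherwise Lemma~\ref{lem:order}(ii) would give both $v\in A_{v'}$ and $v'\in A_v$, that is, $v>v'>v$.

Let $Y$ consist of $V(P)$ and those of $v,v'$ whose piece has type~1, and let $W$ be the closure of $Y$. We claim that $v\notin A_u$ for all $u\in Y$. For $u=x$ this holds since $x\in N_H(D)$. For $u\in D\cup\{v\}$ it holds since $u\geq v$. For $u=v'$ it was shown above.

Consequently, in $G_W$ the vertex $v$ loses its edges to $A_v$ if $D$ has type~1, and it loses no other edges. So in $G_W$ it is adjacent to $x$ and $v'$, and anticomplete to $P\setminus\{x\}\subseteq D$. Symmetrically, in $G_W$ the only neighbor of $v'$ on $P$ is $x'$. Thus $v\dd x\dd P\dd x'\dd v'\dd v$ is an odd hole of $G_W$, contrary to Lemma~\ref{lem:odd}. So $D\subseteq D'$, and the inclusion is strict because $x\notin D$.
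\end{proof}

\section{The algorithm}\label{sec:algorithm}

Components can be treated separately, so we assume that the input graph is connected and has at least two vertices.

\subsection{The sequence of reductions}\label{sec:sequence}

Compute a clique decomposition of the input graph. The algorithm has one stage for each $i=1,\dots,q$. At the start of stage $i$, no edges remain between $X_1\cup\dots\cup X_{i-1}$ and $X_i\cup\dots\cup X_q$, and all edges inside the latter set are intact.

Within stage $i$, we write $G$ for the subgraph induced by $X_i\cup K_i$, and $w$ for the weights at the start of the stage. Choose a maximal clique $K\supseteq K_i$ of $G$, and use the notation of Section~\ref{sec:separations}. The stage has two steps.
\begin{enumerate}[1.]
\itemsep0em
\item For each $v\in V(G)$, from last to first, perform the star reduction at $(v,A_v)$.
\item For each $v\in K_i$, perform the star reduction at $(v,K\setminus K_i)$.
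\end{enumerate}

These reductions are valid in the whole current graph. In Step~1 we have $A_v\subseteq X_i$, so all current neighbors of $A_v$ lie in $G$, and Lemma~\ref{lem:order}(ii) applies. When $v$ is reached it still has all its edges in $G$, because the preceding reductions of the stage only deleted edges between later vertices. At that moment, $A_v$ induces $H[A_v]$ and its vertices have their final weights. So the weights $\hw$ after Step~1 satisfy
\begin{equation}
\hw(v)=\max\bigl\{0,\ w(v)+\alpha_{\hw}(H[A_v\setminus N(v)])-\alpha_{\hw}(H[A_v])\bigr\}
\qquad\text{for all } v\in V(G).\label{eq:weights}
\end{equation}
Step~1 detaches $H$ from the rest of the graph. All neighbors of $K\setminus K_i$ then lie in $K_i$, so Step~2 is valid. It detaches the clique $K\setminus K_i$, and it needs only the largest weight in that clique.

After the last stage, the graph is a disjoint union of cliques and reduced graphs. We take an optimal set in each of them and undo all the reductions in reverse order. By Lemma~\ref{lem:reduction}, the result is optimal in the input graph.

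It remains to compute, in each stage, the weights $\hw$ and an optimal set of every piece. This includes an optimal set of $H$, since $A_v=V^-$ for $v\in K$.

\subsection{Two flows suffice}

\begin{lemma}\label{lem:flow}
Suppose that $G$ has at most $n$ vertices, and that $H$ has $n'$ vertices and $m'$ edges. Given $H$, the order, and the sets $A_v$ and $A_v\setminus N(v)$, we can compute $\hw$ and an optimal set of every piece in time $\Oh(n+n(n'+m')\log n)$. If $w$ takes values in $\{0,1\}$, the factor $\log n$ can be dropped.
\end{lemma}

\begin{proof}
List the pieces and determine their sides; this takes time $\Oh(1+n'+m')$ for each center. Sort them by their first vertex and by size, using buckets. Go through the vertices $v$ from last to first. At $v$, compute $\hw(v)$ by \eqref{eq:weights}, and then solve MWIS in all pieces whose first vertex is $v$, in non-decreasing order of size. This schedule is feasible: the pieces with center $v$ lie after $v$ and have been solved already, and a piece is solved only when all its weights are known. We explain how to solve the left pieces. The right pieces are solved in a separate network, with $L$ and $R$ exchanged.

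Direct every edge of $H$ from $L$ to $R$, with infinite capacity. Add a sink $t$, and an arc $yt$ of capacity $\hw(y)$ for each $y\in R$. Each $x\in L$ has a supply of $\hw(x)$. We maintain a flow, initially zero. We also maintain integer labels $h$, initially zero, such that $h(t)=0$ and $h(z)\leq h(z')+1$ for every residual arc $zz'$. A residual arc is \emph{admissible} if equality holds. Finally, we maintain a forest of admissible arcs directed towards the roots, initially with no arcs.

To \emph{discharge} $x\in L$, repeat the following while $x$ has unsent supply and $h(x)\leq n'$. Let $z$ be the root of the tree containing $x$.
\begin{enumerate}[(a)]
\itemsep0em
\item If $z=t$, send as much of the supply of $x$ as possible along the tree, and remove the saturated arcs from the forest.
\item If $z\neq t$ and an admissible arc leaves $z$, add one such arc to the forest.
\item Otherwise, increase $h(z)$ by one, and remove the forest arcs entering $z$.
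\end{enumerate}
This is the shortest augmenting path method with distance labels \cite{AO,GT}, and each operation preserves the condition on $h$. Labels never decrease. So once $h(x)>n'$, there is never again a residual path from $x$ to $t$.

To solve a left piece $D$, we discharge those vertices of $D\cap L$ that have not yet been discharged. The flow, the labels and the forest are never reset.

Let $U$ be the union of $D$ and the left pieces solved before it. Since $N_H(U)\subseteq L$, no arc leaves $U$ except towards $t$. All flow so far has started in $U$, so no residual arc leaves $U$ except towards $t$ either. Hence the procedure has only looked at supplies and capacities that are already known.

By Lemma~\ref{lem:laminar}, a left piece that meets $N_H(D)$ strictly contains $D$, and so comes after $D$ in the schedule. Therefore $D$ is a component of $H[U]$. No vertex of $D$ with unsent supply has a residual path to $t$, so the flow restricted to $D$ is a maximum flow in the network of $H[D]$. Let $Z$ be the set of vertices reachable by residual paths from the vertices of $D$ with unsent supply. The usual correspondence between minimum cuts and independent sets in a bipartite graph shows that $(Z\cap L)\cup((D\cap R)\setminus Z)$ is a maximum weight independent set of $H[D]$. We discard its vertices of weight zero.

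We now bound the time. In (c) we have $h(z)\leq h(x)\leq n'$ before the increase, so no label exceeds $n'+1$. If an arc leaving $z$ is not admissible, it cannot become admissible until $h(z)$ increases. Hence the arcs leaving $z$ need to be scanned only once for each value of $h(z)$, and each of them enters and leaves the forest at most once for each such value. Every operation (a) removes an arc from the forest or exhausts a supply. So there are $\Oh(n'(n'+m'))$ forest operations in all, and each takes time $\Oh(\log n)$ with dynamic trees \cite{ST}. Finding the sets $Z$ takes time $\Oh((n'+m')\log n)$ for the pieces of each center.

If $w$ takes values in $\{0,1\}$, then so does $\hw$, and each vertex sends flow at most once. In this case we store, in place of the forest, only the directed path from $x$ to $z$, and we discard it when the discharge ends. Operation (b) lengthens this path, and (c) shortens it by at most one arc. So there are $\Oh(n'^2)$ operations (b), and the operations (a) take time $\Oh(n'^2)$ in total. No dynamic trees are needed.
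\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The clique decomposition takes time $\Oh(nm)$ by Lemma~\ref{lem:atoms}. Let the reduced graph of stage $i$ have $n_i$ vertices and $m_i$ edges. Its vertices lie in $X_i$, so $\sum_i n_i\leq n$ and $\sum_i m_i\leq m$. The clique $K$, the sets $B_v$, and the input of Lemma~\ref{lem:flow} are found by graph searches in time $\Oh(|X_i|m)$. By that lemma, and since there are at most $n$ stages, all stages together take time $\Oh(nm\log n)$. Stage $i$ has $\Oh(n)$ reductions, each of which is undone in time $\Oh(|X_i|)$. Finally, star reductions keep weights in $\{0,1\}$, so for such weights the total time is $\Oh(nm)$.
\end{proof}

\section{Graphs of bounded degree}\label{sec:bounded}

When the degree is bounded, each piece has boundedly many neighbors. It can then be replaced by a network of bounded size, following Hagerup, Katajainen, Nishimura and Ragde \cite{HKNR}. Consider a network with a source $s$, a sink $t$, and $k$ further vertices called \emph{terminals}. A \emph{placement} assigns each terminal to the side of $s$ or to the side of $t$. For each of the $2^k$ placements, choose a cut of minimum capacity among those that agree with it. Identify any two vertices that are on the same side in every chosen cut, and merge parallel arcs. The resulting \emph{mimicking network} has at most $2^{2^k}$ vertices, and $s$, $t$ and the terminals stay distinct. It has the same minimum capacity as the original network for every placement, because identification creates no new cuts and the chosen cuts survive.

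\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We perform the reductions of Section~\ref{sec:sequence}, using the second bound of Lemma~\ref{lem:atoms}. Since $|K_i|\leq\delta+1$, the graphs of all the stages have $\Oh_\delta(n)$ vertices in total. So it suffices to treat one stage, and from now on $n=|V(G)|$ for the graph $G$ of that stage.

\medskip\noindent\emph{Finding $H$.}
The data structure of Holm, de Lichtenberg and Thorup \cite{HLT} maintains the components of a graph, with their sizes, under edge insertions and deletions in amortized time $\Oh(\log^2n)$ per operation. For each $v\in V^-$, delete the $\Oh(\delta^2)$ edges that meet $N[v]$. Read off $|B_v|$, test which vertices at distance two from $v$ belong to $B_v$, and reinsert the edges. In time $\Oh_\delta(n\log^2n)$ this gives the order, the sets $C_v$ and $N(v)\cap A_v$, and the graph $H$.

\medskip\noindent\emph{Forests of pieces.}
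For $v\in V^-$, let $\Q_v$ be the set of components of $H[A_v]$ that meet $N(v)$. There are at most $\delta$ of them. By Lemma~\ref{lem:H}(ii), each $Q\in\Q_v$ is a component of $H\setminus N_H(v)$, so $|N_H(Q)|\leq\delta$. The other components of $H[A_v]$ cancel in \eqref{eq:weights}. Thus the reduction at $(v,A_v)$ is the same as the reduction at $(v,\bigcup\Q_v)$, and we use it in the latter form.

Color $G$ properly with $\delta+1$ colors. Let $u<v$ be vertices of $V^-$ with the same color. Then $u\notin A_v\cup N[v]$, so $u\in B_v$ and $N[u]\cap A_v=\emptyset$. Let $Q\in\Q_u$ and $Q'\in\Q_v$. Then $Q'$ is connected in $H\setminus N_H(u)$ and avoids $N(u)$. Hence either $Q'\subsetneq Q$, or the two sets are disjoint and anticomplete in $H$.

So for each color, the members of the sets $\Q_v$ with $v$ of that color form a forest under inclusion, in which a parent has an earlier center than its children. The \emph{core} of $Q$ is the set of its vertices that lie in no child of $Q$. The cores of one color are disjoint. If $Q\in\Q_v$, then $N(v)\cap Q$ lies in the core of $Q$. For each child $Q'$ of $Q$, every vertex of $N_H(Q')$ lies in the core of $Q$ or in $N_H(Q)$.

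To build the forest of one color, take a copy of $H$ and go through the vertices $v$ of that color from last to first. Search from $N(v)\cap A_v$ without entering $N_H(v)$, and contract each component found to one node. Every node visited is absorbed in a contraction, and at most $\delta$ nodes, each of degree at most $\delta$, are created for each $v$. So all the forests and cores are found in time $\Oh_\delta(n)$.

\medskip\noindent\emph{Computing the weights.}
Let $\Net$ be the network with an arc $sx$ of capacity $\hw(x)$ for each $x\in L$, an arc $yt$ of capacity $\hw(y)$ for each $y\in R$, and an arc from $L$ to $R$ of capacity $1+w(V(G))$ for each edge of $H$. A cut \emph{chooses} the vertices of $L$ on the side of $s$ and the vertices of $R$ on the side of $t$. If the chosen set is independent, the capacity of the cut is the weight of the vertices not chosen. Otherwise the capacity exceeds $w(V(G))$.

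For a node $Q$ of one of the forests, let $\Net(Q)$ consist of $s$, $t$ and the arcs with an end in $Q$, with terminal set $N_H(Q)$. Under the placement that chooses no terminal, the minimum capacity of a cut of $\Net(Q)$ is $\hw(Q)-\alpha_{\hw}(H[Q])$.

We go through $V^-$ from last to first, and at $v$ we construct a mimicking network $\Mim(Q)$ for each $Q\in\Q_v$. To do so, form the \emph{local network} of $Q$. This is $\Net(Q)$ with $\Net(Q')$ replaced by $\Mim(Q')$ for every child $Q'$. The children are pairwise anticomplete in $H$, so this replacement preserves the minimum capacity for any assignment of sides to the core of $Q$ and to $N_H(Q)$. We compute and store a minimum cut of the local network for each placement, and obtain $\Mim(Q)$ from these cuts.

One of the stored cuts gives $\alpha_{\hw}(H[Q])$. We compute one more minimum cut, choosing no terminal and with the weights of $N(v)\cap Q$ set to zero. We call it the \emph{special cut} of $Q$. It gives $\alpha_{\hw}(H[Q\setminus N(v)])$, and now $\hw(v)$ follows from \eqref{eq:weights}.

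The size of a local network is $\Oh_\delta(1)$ for each core vertex and each child. So all the networks used have total size $\Oh_\delta(n)$. The reductions at the vertices of $K$, and an optimal set of $H$, need at most $\delta+2$ further minimum cuts in subnetworks of $\Net$.

\medskip\noindent\emph{Undoing the reductions.}
The reductions at the vertices of $K$ are undone directly. Let $I_0$ be the part of the resulting independent set that lies in $V^-$. The remaining reductions are to be undone from first to last. Call $v\in V^-$ \emph{selected} if it belongs to the independent set when its turn comes. Later turns do not affect $v$, so our task is to find the selected vertices.

Each selected $v$ replaces the part of the independent set in each $Q\in\Q_v$ by an optimal set $J_Q$ of $H[Q\setminus N(v)]$. We specify $J_Q$ as follows. Start with the special cut of $Q$. It places the terminals of each child of $Q$. Take the stored cut of that child for this placement, and continue down the forest. On the cores, these cuts combine to a minimum cut of $\Net(Q)$ with no terminal chosen and the weights of $N(v)\cap Q$ set to zero. Let $J_Q$ be the set of chosen vertices that have positive weight there.

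We do not write the sets $J_Q$ out. Instead, at the turn of $v$, we treat each $Q\in\Q_v$ in one of three ways. If $v$ is selected, then $Q$ gets $v$ as its \emph{owner}, and receives its special cut. If $v$ is not selected and $Q$ has a parent with an owner, then $Q$ inherits that owner, and receives the stored cut for the placement given by the parent's cut. Otherwise $Q$ has no owner.

When the turn of a vertex $x$ comes, all the forest nodes containing $x$ have been treated, since their centers precede $x$. Consider the at most $\delta+1$ nodes that have $x$ in their core. If none of them has an owner, then $x$ is selected exactly when $x\in I_0$. Otherwise, take the one whose owner $v$ is latest. Then $v$ is the last selected vertex whose replacement involves $x$, and the cut of this node tells us whether $x$ belongs to the corresponding set $J_Q$. So each turn takes time $\Oh_\delta(1)$.

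\medskip

This proves the first assertion. For integer weights at most $M$, all capacities are integers bounded by $n^{\Oh(1)}M$. A minimum cut in a network with $e$ arcs and integer capacities at most $c$ can be found deterministically in time $e^{1+o(1)}\log c$ \cite{BCK}, and the second assertion follows.
\end{proof}

Finally, we record a routine construction which shows that, up to polylogarithmic factors, Theorem~\ref{thm:bounded} cannot be improved without also speeding up MWIS in all bipartite graphs.

\begin{lemma}\label{lem:converse}
MWIS in a bipartite graph with $m$ edges reduces in linear time to MWIS in a ($C_4$, prism)-free perfect graph with $\Oh(m)$ vertices and maximum degree at most three.
\end{lemma}

\begin{proof}
Set aside the isolated vertices. Replace each vertex $v$ of degree $k$ by a path $v_1\dd u_1\dd v_2\dd\cdots\dd u_{k-1}\dd v_k$, and attach the $k$ edges at $v$ to $v_1,\dots,v_k$, one to each. The new graph is bipartite and has maximum degree at most three. The old edges form a matching, and every cycle uses at least four of them, so there is no $C_4$.

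Give each vertex of the path the weight $w(v)$ times its degree in the path, and add $w(v)$ to the weight of $v_1$. The set $\{v_1,\dots,v_k\}$ has weight $(2k-1)w(v)$. Every other independent set of the path has weight at most $(2k-2)w(v)$, which is the weight of $\{u_1,\dots,u_{k-1}\}$. The latter set has no neighbors outside the path. So a maximum weight independent set can be modified to use one of these two sets on each path, and the vertices $v$ for which it uses the first form a maximum weight independent set of the original graph.
\end{proof}

\end{document}
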